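# Exactness implies property A: a direct proof by polar decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodzki, Niblo and Wright characterised Yu's property A by nuclearity and exactness conditions on the uniform Roe algebra and its partial translation subalgebras, for sufficiently group-like spaces. Sako and Nishikawa later removed the group-like hypotheses by indirect arguments. We give a short direct proof of the full theorem, also without those hypotheses. Polar decomposition turns any completely positive contraction $M_n\to\mathcal B(\ell^2X)$ into a positive definite kernel with uniformly summable rows, and such kernels yield the sets in Yu's definition.

## 1. Introduction

### Definitions and statement

Throughout, $X$ is a metric space of bounded geometry: for each $R$, the closed balls of radius $R$ have at most $N_R<\infty$ points. In particular, $X$ is countable. Put $\Delta_R=\{(x,y):d(x,y)\le R\}$ and $\mathbb N=\{1,2,\dots\}$.

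The space $X$ has **property A** [Y] if for all $R,\varepsilon>0$ there are $S>0$ and non-empty finite sets $A_x\subset X\times\mathbb N$, for $x\in X$, such that

- **(A1)** $|A_x\triangle A_y|<\varepsilon\,|A_x\cap A_y|$ whenever $(x,y)\in\Delta_R$;
- **(A2)** $d(x,z)\le S$ whenever $(z,j)\in A_x$.

Inner products are linear in the second variable, and $a(x,y)=\langle\delta_x,a\delta_y\rangle$ denotes the matrix of $a\in\mathcal B(\ell^2X)$. The **uniform Roe algebra** $C^*_u(X)$ is the norm closure of the operators whose matrices are supported in some $\Delta_R$.

A **partial translation** is a subset $t$ of some $\Delta_R$ on which both coordinate projections are injective. We identify $t$ with the partial isometry whose matrix is its indicator function. A family $\mathcal T$ of partial translations generates a $C^*$-algebra $C^*(\mathcal T)\subset C^*_u(X)$. We call $\mathcal T$ **covering** if each $\Delta_R$ lies in the union of finitely many members of $\mathcal T$.

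A map $\mathcal A\to\mathcal D$ between $C^*$-algebras is **nuclear** if it is a point-norm limit of compositions $\mathcal A\to M_n\to\mathcal D$ of completely positive contractions. An algebra $\mathcal A\subset\mathcal B(H)$ is **nuclear** if its identity map is nuclear, and **exact** if its inclusion into $\mathcal B(H)$ is nuclear. This is the form of exactness used in [BNW]. These definitions agree with the tensor product definitions, by theorems of Choi–Effros and Kirchberg [BO, Theorems 3.8.7 and 3.9.1].

**Theorem 1.** *For any covering family $\mathcal T$ of partial translations of $X$, the following are equivalent.*

- (a) *$X$ has property A.*
- (b) *$C^*_u(X)$ is nuclear.*
- (c) *The inclusion $C^*(\mathcal T)\to C^*_u(X)$ is nuclear.*
- (d) *$C^*_u(X)$ is exact.*
- (e) *$C^*(\mathcal T)$ is exact.*

Every partial translation structure in the sense of Brodzki, Niblo and Wright is covering. So Theorem 1 contains their main theorem [BNW, Theorem 29], as we spell out in Section 4. The substantial implication is (e)⇒(a).

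### Previous proofs

For groups, the result comes from work of Higson–Roe [HR], Guentner–Kaminker [GK] and Ozawa [O]. For general $X$, Skandalis, Tu and Yu [STY] proved (a)⇔(b) using the coarse groupoid.

Brodzki, Niblo and Wright proved (c)⇒(a) when $\mathcal T$ has a free atlas, and (e)⇒(a) when the atlas is also globally controlled. They build kernels from the cotranslations of the atlas, using a separate approximation lemma for each implication. They then invoke the characterisation of property A by kernels of finite propagation. For the unconditional implication (b)⇒(a), they quote [STY].

Sako [S2] proved (d)⇒(a) for all $X$, even with local reflexivity in place of exactness. His proof uses modular theory and his theorem that property A is equivalent to operator norm localisation [S1].

Nishikawa [N] proved (e)⇒(a) in general, and observed that this removes the extra hypotheses from [BNW, Theorem 29]. His is the simplest earlier proof of Theorem 1 that I know. It reduces to group actions by a $2\times2$ matrix trick and argues by contradiction. It starts from a non-compact ghost operator, supplied by the theorem of Roe and Willett [RW], which in turn rests on [S1]. It then regularises a sequence of weights, constructs a representation on an ultrapower of the Hilbert–Schmidt operators, and approximates a state by a Hahn–Banach argument.

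### What is new

The statement of Theorem 1 is due to the authors above. What is new is the proof of (e)⇒(a), which constructs Yu's sets directly from one completely positive map. Nishikawa remarks in [N, §1] that completely positive approximation does not seem to work well here, in contrast to the group case. Lemma 2 makes it work.

This one argument gives all four implications towards (a). It uses no atlases, groupoids, ghosts, operator norm localisation or ultrapowers, and it quotes no characterisation of property A. Its tools are Stinespring's theorem for $M_n$, polar decomposition, Cauchy–Schwarz, Weierstrass approximation and the Schur test. The last says that a matrix whose absolute row and column sums are at most $C$ defines an operator of norm at most $C$.

Several individual steps have precedents, although all are proved below. The kernel in Lemma 2 is modelled on Ozawa's [O]. Its lower bound is a form of the inequality between fidelity and affinity in quantum information theory (see [ANSV]). Taking the square root of a kernel and rounding to sets are classical steps [O, T, HR]. Splitting sets of bounded cardinality into connected components is familiar from work on regular maps and asymptotic dimension (compare [BST]). The proof of (a)⇒(b) is the standard one (see [R, Proposition 11.41] and [BO, §5.5]).

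## 2. Two lemmas

Call $k\colon X\times X\to[0,1]$ a **summable kernel** if it is symmetric, its finite principal submatrices are positive semidefinite, and $\sup_x\sum_y k(x,y)<\infty$. This notion does not involve the metric.

**Lemma 2.** *For every completely positive contraction $\psi\colon M_n\to\mathcal B(\ell^2X)$ there is a summable kernel $k$ such that*
$$k(x,y)\ge|\psi(a)(x,y)|^4\qquad\text{for all }x,y\in X\text{ and all }a\in M_n\text{ with }\|a\|\le1.$$

*Proof.* By Stinespring's theorem, $\psi(a)=V^*\pi(a)V$ for a contraction $V$ and a unital representation $\pi$ of $M_n$. Since $\pi$ is a multiple of the standard representation, we may take it to be left multiplication on the Hilbert–Schmidt operators from some Hilbert space $K$ to $\mathbb C^n$. The operators $v_x=V\delta_x\colon K\to\mathbb C^n$ then have Hilbert–Schmidt norm $\|v_x\|_2\le1$, and
$$\psi(a)(x,y)=\operatorname{Tr}(v_x^*av_y).$$

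Take polar decompositions $v_x=s_xh_x$. Thus $s_x\colon K\to\mathbb C^n$ is a partial isometry, and $h_x=s_x^*v_x$ is a positive finite rank operator on $K$ with $\|h_x\|_2\le1$. Define
$$u(x,y)=\operatorname{Tr}(h_xh_y)=\|h_y^{1/2}h_x^{1/2}\|_2^2\in[0,1],\qquad k(x,y)=u(x,y)^2 .$$
Then $k$ is symmetric. It is positive semidefinite because it is the Gram matrix of the vectors $h_x\otimes h_x$.

*Row sums.* Let $e_{ij}$ be the matrix units of $M_n$. The entries of the contraction $s_xs_y^*\in M_n$ have modulus at most $1$, so
$$u(x,y)=\operatorname{Tr}(v_x^*s_xs_y^*v_y)=\psi(s_xs_y^*)(x,y)\le\sum_{i,j=1}^n|\psi(e_{ij})(x,y)|. \tag{2.1}$$
Each $\psi(e_{ij})$ is a contraction, so its rows have $\ell^2$-norm at most $1$. Hence the rows of $u$ have $\ell^2$-norm at most $n^2$. That is, $\sum_yk(x,y)\le n^4$.

*Lower bound.* Let $\|a\|\le1$ and put $b=s_x^*as_y$, a contraction on $K$. Then
$$\psi(a)(x,y)=\operatorname{Tr}(h_xbh_y)=\operatorname{Tr}\big((h_x^{1/2}bh_y^{1/2})(h_y^{1/2}h_x^{1/2})\big).$$
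Applying Cauchy–Schwarz twice gives
$$|\psi(a)(x,y)|^2\le\operatorname{Tr}(b^*h_xb\,h_y)\,u(x,y)\le\|b^*h_xb\|_2\,\|h_y\|_2\,u(x,y)\le u(x,y).$$
Squaring finishes the proof. ∎

Formula (2.1) explains why no group structure is needed. The kernels in [O] and [BNW] also have the form $\psi(a_{xy})(x,y)$ for a positive matrix $(a_{xy})$ of operators. There the matrix comes from the group law or from an atlas. Here $\psi$ itself supplies it, as $a_{xy}=s_xs_y^*$. Our kernel need not have finite propagation, but summability is enough.

**Lemma 3.** *Suppose that for all $R,\delta>0$ there is a summable kernel $k$ with $k\ge1-\delta$ on $\Delta_R$. Then $X$ has property A.*

*Proof.* Fix $R,\varepsilon>0$. Choose $0<\eta<1/10$ with $8\eta<\varepsilon(1-10\eta)$, and take a summable kernel $k$ with $k\ge1-\eta^2/2$ on $\Delta_R$.

*Step 1: an approximate square root.* By the Schur test, $k$ is a bounded positive operator on $\ell^2X$. Choose a real polynomial $p$ with $|p(\lambda)^2-\lambda|\le\eta^2/2$ on $[0,\|k\|]$. Put $w=p(k)$ and $w_x=w\delta_x$. The matrix $w$ is real and symmetric. Every operator power of $k$ has bounded row sums, so for some $C>0$,
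$$\sum_z|w(z,x)|=\sum_z|w(x,z)|\le C\qquad(x\in X). \tag{2.2}$$

Since $\|w^2-k\|\le\eta^2/2$, we have $|\langle w_x,w_y\rangle-1|\le\eta^2$ for all $(x,y)\in\Delta_R$, including $x=y$. For these pairs, Cauchy–Schwarz gives
$$\sum_z|w_x(z)^2-w_y(z)^2|\le\|w_x-w_y\|\,\|w_x+w_y\|\le2\eta\cdot3=6\eta. \tag{2.3}$$

*Step 2: rounding.* Put $L=C/\eta$ and define the finite sets
$$F_x=\{(z,j)\in X\times\mathbb N:\ j\le L^2w_x(z)^2\}.$$
Every real $r$ satisfies $0\le r^2-\lfloor r^2\rfloor\le\min(1,r^2)\le|r|$. So by (2.2), rounding down the numbers $L^2w_x(z)^2$, for $z\in X$, causes a total error of at most $LC=\eta L^2$. Together with (2.3), this gives
$$|F_x|\ge(1-\eta^2-\eta)L^2\ge(1-2\eta)L^2,\qquad |F_x\triangle F_y|\le8\eta L^2\quad\text{for }(x,y)\in\Delta_R.$$
Hence $|F_x\cap F_y|\ge(1-10\eta)L^2$ on $\Delta_R$. The sets $F_x$ are therefore non-empty and satisfy (A1).

If $(z,j)\in F_x$, then $|w(z,x)|\ge1/L$. So by (2.2), each element $(z,j)$ belongs to $F_x$ for at most $LC$ points $x$.

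*Step 3: splitting into components.* Enumerate $X\times\mathbb N$, so as to regard each $F_x$ as a subset of $\mathbb N$. For $i\in\mathbb N$, the set $X_i=\{x:i\in F_x\}$ has at most $LC$ points. Make it a graph by joining points at distance at most $R$, and choose a base point in each connected component. For $x\in X_i$, let $c_i(x)$ be the base point of the component of $x$. Define
$$A_x=\{(c_i(x),i):i\in F_x\}\subset X\times\mathbb N .$$

A path in $X_i$ with at most $LC$ edges joins $x$ to $c_i(x)$. So (A2) holds with $S=LCR$.

If $(x,y)\in\Delta_R$ and $i\in F_x\cap F_y$, then $x$ and $y$ lie in the same component of $X_i$, so $c_i(x)=c_i(y)$. Thus $|A_x\cap A_y|=|F_x\cap F_y|$ on $\Delta_R$. Since also $|A_x|=|F_x|$ for every $x$, the sets $A_x$ inherit (A1). ∎

## 3. Proof of Theorem 1

**(e)⇒(a).** Fix $R>0$ and $0<\delta<1$. Choose a finite set $\mathcal F\subset\mathcal T$ whose union contains $\Delta_R$. By exactness there are completely positive contractions $\varphi\colon C^*(\mathcal T)\to M_n$ and $\psi\colon M_n\to\mathcal B(\ell^2X)$ such that
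$$\|\psi(\varphi(t))-t\|\le\delta/4\qquad(t\in\mathcal F).$$
Let $k$ be the summable kernel that Lemma 2 gives for $\psi$. If $(x,y)\in\Delta_R$, then $t(x,y)=1$ for some $t\in\mathcal F$. Since $\|\varphi(t)\|\le1$,
$$k(x,y)\ge|\psi(\varphi(t))(x,y)|^4\ge(1-\delta/4)^4\ge1-\delta .$$
By Lemma 3, $X$ has property A.

**(b)⇒(c)⇒(e) and (b)⇒(d)⇒(e).** A nuclear map remains nuclear when its domain is restricted or its codomain is enlarged.

**(a)⇒(b).** Given $R,\varepsilon>0$, take $A_x$ and $S$ as in the definition of property A. Put
$$f_z(x)=\left(\frac{|A_x\cap(\{z\}\times\mathbb N)|}{|A_x|}\right)^{1/2}.$$
Then $\sum_zf_z(x)^2=1$, and $f_z$ is supported in the closed ball $B_z$ of radius $S$ about $z$. So $W\xi=(f_z\xi)_z$ defines an isometry $W\colon\ell^2X\to\bigoplus_z\ell^2B_z$.

Let $\mathcal D=\prod_z\mathcal B(\ell^2B_z)$. The balls have at most $N_S$ points, so $\mathcal D$ is a finite direct sum of matrix algebras over commutative $C^*$-algebras. Hence $\mathcal D$ is nuclear. Writing $P_z$ for the projection onto $\ell^2B_z$, define completely positive contractions
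$$\alpha\colon C^*_u(X)\to\mathcal D,\quad\alpha(a)=(P_zaP_z)_z,\qquad\qquad\beta\colon\mathcal D\to C^*_u(X),\quad\beta(b)=W^*bW.$$
The map $\beta$ takes values in $C^*_u(X)$ because the matrix of $\beta(b)$ is supported in $\Delta_{2S}$. The composition $\beta\alpha$ is nuclear, since it factors through $\mathcal D$.

The map $\beta\alpha$ multiplies the entry $a(x,y)$ by $g(x,y)=\sum_zf_z(x)f_z(y)$. For $(x,y)\in\Delta_R$,
$$1\ge g(x,y)\ge\sum_z\min\big(f_z(x)^2,f_z(y)^2\big)\ge\frac{|A_x\cap A_y|}{|A_x\cup A_y|}\ge1-\varepsilon .$$
If $a$ is supported in $\Delta_R$, the Schur test now gives $\|a-\beta\alpha(a)\|\le\varepsilon N_R\|a\|$.

Take $\varepsilon=1/(RN_R)$ and let $R\to\infty$. The nuclear contractions $\beta\alpha$ converge in norm to the identity at each point of a dense subalgebra, and hence at each point of $C^*_u(X)$. So $C^*_u(X)$ is nuclear. ∎

**Remark.** The proof of (e)⇒(a) uses only that the elements of $\mathcal F$ are contractions, and that $\max_{t\in\mathcal F}|t(x,y)|=1$ on $\Delta_R$. So $X$ has property A whenever some exact subalgebra of $\mathcal B(\ell^2X)$ contains such a finite set for each $R$. The subalgebra need not lie in $C^*_u(X)$.

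## 4. The theorem of Brodzki, Niblo and Wright

We recall the terminology of [BNW] in order to state their theorem. An **atlas** for a family $\mathcal T$ of partial translations assigns to each $R>0$ a finite set $\mathcal T_R\subset\mathcal T$ of disjoint partial translations, and a set $\Sigma_R$ of partial bijections of $X$, called cotranslations. These must satisfy three conditions.

- The union of $\mathcal T_R$ contains $\{(x,y):d(x,y)<R\}$.
- If $(x,y)\in t\in\mathcal T_R$, then $t$ equals the orbit $\{(\sigma x,\sigma y):\sigma\in\Sigma_R\text{ is defined at }x\text{ and }y\}$.
- There is an integer $m_R$ such that, for all $x,x'$, at most $m_R$ elements of $\Sigma_R$ send $x$ to $x'$.

A **partial translation structure** is a family that has an atlas. By the first condition, it is covering.

An atlas is **free** if one can take $m_R=1$ for all $R$. It is **globally controlled** if, for each $R$, the $\Sigma_R$-orbit of every pair in $X\times X$ is a partial translation. The number $\kappa_X(R)$ is the least possible $m_R$ over all atlases on $X$. The three conditions concern each $R$ separately. So if $\kappa_X(R)=1$ for all $R$, then choosing an optimal pair $(\mathcal T_R,\Sigma_R)$ for each $R$ gives a free atlas.

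**Corollary 4** ([BNW, Theorem 29]). *Let $X$ be a uniformly discrete metric space of bounded geometry. Consider the following statements.*

1. *$X$ has property A.*
2. *$C^*_u(X)$ is nuclear.*
3. *The inclusion $C^*(\mathcal T)\to C^*_u(X)$ is nuclear for every partial translation structure $\mathcal T$.*
4. *This inclusion is nuclear for some partial translation structure with a free atlas.*
5. *$C^*_u(X)$ is exact.*
6. *$C^*(\mathcal T)$ is exact for every partial translation structure $\mathcal T$.*
7. *$C^*(\mathcal T)$ is exact for some partial translation structure with a free, globally controlled atlas.*

*Then (1)⇔(2)⇒(3) and (2)⇒(5)⇒(6). If $\kappa_X(R)=1$ for all $R$, then (1)–(4) are equivalent. If some partial translation structure has a free, globally controlled atlas, then (1)–(7) are equivalent.*

*Proof.* The family of all partial translations is covering. Indeed, each pair in $\Delta_R$ shares its first or second coordinate with at most $2N_R-2$ other pairs. Greedy colouring therefore divides $\Delta_R$ into at most $2N_R-1$ partial translations. Theorem 1 for this family gives (1)⇔(2)⇔(5).

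Theorem 1 for partial translation structures shows that (1) implies (3) and (6), and that each of (4) and (7) implies (1).

Finally, (3)⇒(4) is immediate when a free atlas exists, and (6)⇒(7) is immediate when a free, globally controlled atlas exists. ∎

The hypotheses on atlases are used only to ensure that the objects mentioned in (4) and (7) exist.
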